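\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CN{{\mathcal N}}
\def\CS{{\mathcal S}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\sB{{\mathsf B}}
\def\sP{{\mathsf P}}
\def\Id{\mathrm{Id}}
\def\ve{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Asymptotics of the least deviation from zero]
{Asymptotics of the least deviation from zero in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three or more variables, the least deviation from zero of a monomial
$x^\alpha$ on the unit ball, the unit sphere or the standard simplex is known
only for special exponents. We find its asymptotics, including the constant,
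in every fixed dimension and along every ray of positive exponents. The least
deviation is asymptotic to $2^r$ times an explicit product. Here $r$ is the
largest number of closed polygons into which segments of lengths
$\alpha_1,\ldots,\alpha_d$ can be assembled, and $r=1$ if this is impossible.
The same product gives the correct order uniformly in $\alpha$. We also prove
that the Widom factors of the powers of any homogeneous polynomial are bounded
on these domains. They converge to $2$ for almost every such polynomial of a
given degree $m\ge3$, and for every one if the domain is two-dimensional.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Pi_n^d$ for the real polynomials in $d$ variables whose total degree
does not exceed $n$. A \emph{form} is a real homogeneous polynomial of positive
degree. For a polynomial $f$ of degree $n$ and a compact set
$\Omega\subset\RR^d$, the least deviation from zero is
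$$
 E(f;\Omega)=\min_{p\in\Pi_{n-1}^d}\|f-p\|_{C(\Omega)}.
$$
Chebyshev's theorem says that $E(x^n;[-1,1])=2^{1-n}$. This paper concerns the
unit ball $B^d$, the unit sphere $S^{d-1}$ and the simplex
$T^d=\{x: x_j\ge0,\ x_1+\cdots+x_d\le1\}$.

In two variables every monomial of degree $n$ has least deviation $2^{1-n}$ on
the disc and $2^{1-2n}$ on the triangle (\cite{G}, \cite{R}, \cite{NX}). For
$d\ge3$ the exact results concern special exponents. Andreev and Yudin
\cite{AY} proved that $E(x_1\cdots x_d;B^d)=d^{-d/2}$. Xu \cite{X} treated
$(x_1x_2x_3)^2$, $(x_1x_2x_3)^4$ and, for $d\le5$, $(x_1\cdots x_d)^2$. Further
explicit cases are in \cite{MP} and \cite{D}, and \cite{D} computes all
monomials of degree at most six in three variables. In
\cite[Remarks 3.1 and 3.2]{X}, Xu raised the question of how the least
deviation depends on the exponent, and pointed out that the known values are
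irregular and decrease unexpectedly fast.

For large degree, pluripotential theory describes the $n$-th root of the least
deviation. This goes back to Zaharjuta \cite{Z}, Bloom \cite{B}, and Bloom and
Calvi \cite{BC}; related root asymptotics on balls and simplices are in
\cite{BBL} and \cite{MY}. In one variable the Szeg\H{o}--Widom theory goes
much further and determines the ratio of the least deviation to its exponential
part, the \emph{Widom factor} (\cite{W}, \cite{CSZ}). Widom factors in several
variables were introduced, with a normalization different from ours, in
\cite{ABL}, where lower bounds and product sets are studied. We know of no
earlier asymptotic formula with the constant for general monomials on our
domains when $d\ge3$.

We obtain such a formula here. Let $d\ge2$, $a\in(0,\infty)^d$ and
$|a|=a_1+\cdots+a_d$. Call a nonempty set $I\subset\{1,\ldots,d\}$
\emph{balanced} if $2\max_{j\in I}a_j\le\sum_{j\in I}a_j$. This holds exactly
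when there are complex numbers of moduli $a_j$, $j\in I$, with sum zero, that
is, a possibly degenerate closed polygon with these sides. Let $r(a)$ be the
largest number of blocks in a partition of $\{1,\ldots,d\}$ into balanced sets,
and put $r(a)=1$ if there is no such partition. Order the variables so that
$a_1$ is the largest entry, and set
\begin{equation}\label{eq:s}
 s_j(a)=\frac{2a_j}{|a|}\quad\text{if } 2a_1\le|a|;\qquad
 s_1(a)=1,\ \ s_j(a)=\frac{a_j}{|a|-a_1}\ (j\ge2)\quad\text{otherwise}.
\end{equation}
For $\alpha\in\NN^d$, where $\NN=\{1,2,\ldots\}$, define
$$
 \Lambda_\alpha=2^{-|\alpha|}\prod_{j=1}^d s_j(\alpha)^{\alpha_j/2}.
$$
Our main result, Theorem \ref{thm:main}, shows that for every $d\geq 2$ and
every $\alpha\in\NN^d$, as $k\to\infty$,
\begin{equation}\label{eq:main}
 E(x^{k\alpha};B^d)\sim E(x^{k\alpha};S^{d-1})\sim
 2^{r(\alpha)}\Lambda_\alpha^{k},\qquad
 E(x^{k\alpha};T^d)\sim 2^{r(\alpha)}\Lambda_\alpha^{2k}.
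\end{equation}
It also covers exponents that do not lie on a ray. For example,
$$
 E\big((x_1\cdots x_d)^k;B^d\big)\sim 2^{\lfloor d/2\rfloor}(2d)^{-dk/2}.
$$
In three variables the constant is always $2$. From four variables on it jumps
with the direction: it is $4$ for $\alpha=(1,1,1,1)$ and $2$ for
$\alpha=(2,3,4,5)$. Theorem \ref{thm:uniform} adds that $\Lambda_\alpha$ is the
correct order on the ball for all $\alpha$, with constants depending only on
$d$. The method is not confined to monomials, and Theorem \ref{thm:powers}
gives a Szeg\H{o}--Widom theorem for the powers of an arbitrary form.

The lower bounds come from extremal signatures on tori inside the sphere. Most
of the work goes into the upper bound. An integral of Laplace type produces
polynomials with a prescribed leading form, and they concentrate on a family of
great circles. By choosing the lower order terms we remove, at arbitrarily
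small cost, the peaks that arise where these circles focus or cross. What
remains is a count of the circles through a typical point. Two classical ideas
enter this step: the use of outer functions, as in the work of Szeg\H{o} and
Widom, and the damping of an oscillatory integral by a power of the Hessian
determinant, due to Sogge and Stein \cite{SS}.

Section 2 contains the lower bounds and Section 3 the general upper bound.
They are applied to powers of a form in Section 4 and to monomials in
Section 5.

\section{Extremal signature and lower bounds}

The three domains are related by a familiar reduction; see
\cite[Proposition 2.4]{X}. For $\alpha\in\NN^d$ let
$f_\alpha=x_1^{\alpha_1}\cdots x_{d-1}^{\alpha_{d-1}}
(1-x_1-\cdots-x_{d-1})^{\alpha_d}$.

\begin{prop}\label{prop:red}
Let $H$ be a form in $d$ variables, regarded on $S^d$ as a form in $d+1$
variables. Then $E(H;S^{d-1})\le E(H;B^d)$ and
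\begin{equation}\label{eq:red}
 E(H;B^d)=E(H;S^d),\qquad E(H;T^d)=E\big(H(x_1^2,\ldots,x_d^2);B^d\big).
\end{equation}
Moreover, $E(f_\alpha;T^{d-1})=E(x^{2\alpha};S^{d-1})$.
\end{prop}

\begin{proof}
The inequality holds because $S^{d-1}\subset B^d$. By averaging over sign
changes, a best approximant may be taken even in each variable in which the
given polynomial is even. The identities then follow by eliminating the square
of the last variable on the sphere and by substituting $t_j=x_j^2$.
\end{proof}

For $z,w\in\CC^d$ we write $z\cdot w=\sum z_jw_j$ and $|z|^2=z\cdot\bar z$. Let
$$
 \CN_d=\{z\in\CC^d: z\cdot z=0,\ |z|^2=2\}
      =\{x+i\xi: x,\xi\in S^{d-1},\ x\cdot\xi=0\}.
$$
The \emph{orbit} $\{e^{i\theta}z\}$ of a point $z\in\CN_d$ projects, under
$z\mapsto\Re z$, to a great circle. Each great circle comes from two orbits,
those of $z$ and $\bar z$. For a form $H$ of degree $n$ put
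$$
 \Lambda(H;S^{d-1})=2^{-n}\max_{z\in\CN_d}|H(z)|,
$$
and define $\Lambda(H;B^d)$ and $\Lambda(H;T^d)$ by \eqref{eq:red} with
$\Lambda$ in place of $E$. Clearly $\Lambda(H^k;\Omega)=\Lambda(H;\Omega)^k$.
When $\Lambda(H;\Omega)>0$, the Widom factor is
$$
 W(H;\Omega)=E(H;\Omega)/\Lambda(H;\Omega).
$$
The case $\Lambda=0$ is trivial: it occurs only if $H=0$, or if $\Omega$ is the
sphere and $x\cdot x$ divides $H$, and then $E=0$.

The next bound uses a product of the classical alternating signatures, in the
sense of Rivlin and Shapiro \cite{RS}. Restriction to inscribed ellipses, which
is the case $r=1$, is a standard device; see \cite{BLM}.

\begin{prop}\label{prop:lower}
Let $I_1,\ldots,I_r$ be a partition of $\{1,\ldots,d\}$, and let $z\in\CN_d$
satisfy $\sum_{j\in I_l}z_j^2=0$ for every $l$. Let $H=H_1\cdots H_r$ have
degree $n$, where $H_l$ is a form in the variables $x_j$, $j\in I_l$. Then
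$$
 E(H;S^{d-1})\ge2^{r-n}|H(z)|.
$$
In particular, $W(H;\Omega)\ge2$ for all forms on all three domains.
\end{prop}

\begin{proof}
Let $n_l=\deg H_l$. After multiplying each block of $z$ by a unimodular number
we may assume that $H_l(z)\ge0$. Put $x_j(\theta)=\Re(e^{i\theta_l}z_j)$ for
$j\in I_l$. Since $\sum_{I_l}x_j(\theta)^2=\frac12\sum_{I_l}|z_j|^2$, the point
$x(\theta)$ lies on the sphere. Define
$$
 L_lt=\frac1{2n_l}\sum_{m=1}^{2n_l}(-1)^m\,t(m\pi/n_l).
$$
This functional has norm one. On trigonometric polynomials of degree at most
$n_l$ it gives the sum of the coefficients of $e^{\pm in_l\theta}$. Apply
$L=L_1\otimes\cdots\otimes L_r$ to functions of $x(\theta)$. A monomial of
degree less than $n$ has degree less than $n_l$ in the variables of some block
$I_l$, so $L$ annihilates $\Pi_{n-1}^d$. On the other hand,
$LH=\prod_l2^{1-n_l}H_l(z)$. This proves the inequality. The last assertion is
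the case $r=1$ together with \eqref{eq:red}.
\end{proof}

\section{Extremal circles and upper bounds}

In this section $d\ge3$, $q=d-2$ and $\CN=\CN_d$. We fix finitely many forms
$h_j$ in $d$ variables and consider products with integer exponents,
$$
 H_k=\prod_jh_j^{\alpha_{j,k}},\qquad n_k=\deg H_k\to\infty,\qquad
 \alpha_{j,k}/n_k\to a_j>0.
$$
Assume that $\omega=\prod_j|h_j|^{a_j}$ does not vanish identically on $\CN$,
and let $\Sigma\subset\CN$ be the set where it attains its maximum. This is a
compact union of orbits. We call their projections the \emph{extremal
circles}. Write
$$
 \Sigma_x=\{z\in\Sigma:\Re z=x\},\qquad
 \langle f\rangle(z)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}z)\,d\theta.
$$

\begin{thm}\label{thm:upper}
The sequence $W(H_k;S^{d-1})$ is bounded. Furthermore, suppose that
$X\subset\Sigma$ is a countable union of compact sets, that $X$ meets every
orbit in a set of arc length zero, and that $\Sigma_x\setminus X$ has at most
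$N$ points for every $x\in S^{d-1}$. Then
$$
 \limsup_{k\to\infty}W(H_k;S^{d-1})\le N.
$$
\end{thm}

No regularity of $\Sigma$ and no nondegeneracy of the maximum is assumed. We
divide the proof into four propositions and a lemma. The first proposition
supplies the polynomials. Let $S_x$ be the unit sphere of $x^\perp$, which has
dimension $q$, and set
$$
 RF(x)=\int_{S_x}F(x+i\xi)\,d\xi,\qquad x\in S^{d-1},
$$
where $d\xi$ is surface measure. By Laplace's method,
\begin{equation}\label{eq:cn}
 c_n:=\int_{S^q}(1+\xi_1)^n\,d\xi\sim2^n(4\pi/n)^{q/2}.
\end{equation}

\begin{prop}\label{prop:R}
Let $H$ be a form of degree $n$, and let $F$ be a complex polynomial with
$\deg(F-H)<n$. Then $E(H;S^{d-1})\le c_n^{-1}\|RF\|_{C(S^{d-1})}$.
\end{prop}

\begin{proof}
A homogeneous polynomial of degree $l$ can be written as $Y+(x\cdot x)Y_1$ with
$Y$ harmonic, and $Y$ is a linear combination of powers $(w\cdot x)^l$ with
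$w\cdot w=0$. The term $(x\cdot x)Y_1$ vanishes on $\CN$. Let
$w'=w-(w\cdot x)x$, so that $w'\cdot w'=-(w\cdot x)^2$. The odd powers of
$w'\cdot\xi$ have integral zero over $S_x$, and
$\int_{S_x}(w'\cdot\xi)^{2j}d\xi=(w'\cdot w')^j\int_{S^q}\xi_1^{2j}d\xi$. The
binomial theorem gives
$$
 \int_{S_x}(w\cdot x+iw'\cdot\xi)^l\,d\xi=c_l\,(w\cdot x)^l.
$$
Hence $R$ maps $Y+(x\cdot x)Y_1$ to $c_lY$. It follows that $c_n^{-1}\Re RF$
agrees on the sphere with $H$ plus an element of $\Pi_{n-1}^d$.
\end{proof}

The choice $F=H$ is not good enough. For $H=x_1^n$ on $S^2$ it gives the monic
Legendre polynomial, whose norm is too large by a factor of order $\sqrt n$
because the meridians focus at the poles. We now construct a function $\Delta$
that detects such focusing.

Let $h=\prod_jh_j$. On $\{h\ne0\}$ consider
$$
 \phi=\sum_ja_j\log h_j,\qquad \phi_k=\sum_j\frac{\alpha_{j,k}}{n_k}\log h_j.
$$
The definitions and formulas up to \eqref{eq:fibre} apply to $\phi$ and to
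each $\phi_k$; a subscript $k$ will indicate the latter. Locally
$\phi(\lambda z)=\phi(z)+\log\lambda$. The gradient $g=\nabla\phi$ is rational
and homogeneous of degree $-1$, and $g\cdot z=1$. For $w\in\CC^d$ define
\begin{gather*}
 \sP=\Id-\tfrac12(zw^T+wz^T),\qquad
 \sB(z,w)=\sP\big(2\phi''(z)-(g(z)\cdot w)\,\Id\big)\sP,\\
 \Delta(z,w)=\det\big(\Id+\sB(z,w)\big),\qquad \zeta(z)=2g-(g\cdot g)z.
\end{gather*}
The vector $\zeta$ is homogeneous of degree $-1$, and
\begin{equation}\label{eq:hom}
 \sB(\lambda z,\lambda^{-1}w)=\lambda^{-2}\sB(z,w).
\end{equation}

For $z=x+i\xi\in\CN$ we take $w=\bar z$ and write $\sB(z)$ and $\Delta(z)$.
Then $\sP$ is the orthogonal projection onto $V=\{x,\xi\}^\perp$, a real space
of dimension $q$. From $g=\frac12\bar z+\frac12(g\cdot\bar z)z+\sP g$ we get
$g\cdot g=g\cdot\bar z+\sP g\cdot\sP g$, and therefore
\begin{equation}\label{eq:zeta}
 \zeta(z)=\bar z+2\sP g-(\sP g\cdot\sP g)\,z.
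\end{equation}
Thus $\zeta$ is a rational substitute for $\bar z$ wherever $\sP g$ is small.

For $y\in V+iV$ put $Z(y)=z+y-\frac14(y\cdot y)\bar z$. Then $Z\cdot Z=0$ and
$|Z|^2=2+|y|^2+\frac18|y\cdot y|^2$. Taylor's formula gives
\begin{equation}\label{eq:cone}
 \phi(Z(y))=\phi(z)+g\cdot y+\tfrac14y^T\sB(z)y+O(|y|^3).
\end{equation}
For $v\in V$, the point
$$
 \Gamma(v)=\frac{Z(iv)}{1+|v|^2/4}=x+i\,\frac{(1-|v|^2/4)\xi+v}{1+|v|^2/4}
$$
is a stereographic parametrization of $x+iS_x$, isometric at $v=0$. By
\eqref{eq:cone},
\begin{equation}\label{eq:fibre}
 \phi(\Gamma(v))=\phi(z)+ig\cdot v-\tfrac14v^T(\Id+\sB(z))v+O(|v|^3).
\end{equation}

Fix $M=80q^3$. For a continuous function $\rho\ge0$ on $\Sigma$, define
$$
 \CS(\rho;x)=\sum_{z\in\Sigma_x,\ \Delta(z)\ne0}\rho(z)\,|\Delta(z)|^{M-1/2}.
$$

\begin{prop}\label{prop:Sigma}
On $\Sigma$ we have $\sP g=0$ and $\langle\log|\Delta|\rangle=0$. The function
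$\CS(\rho;\cdot)$ is bounded and upper semicontinuous on $S^{d-1}$.
\end{prop}

\begin{proof}
Let $z\in\Sigma$. Since $\sqrt2\,Z/|Z|\in\CN$, maximality gives
$$
 \Re\phi(Z(y))-\Re\phi(z)\le\log(|Z(y)|/\sqrt2)=\tfrac14|y|^2+O(|y|^4).
$$
By \eqref{eq:cone}, $\sP g=0$ and $\Re\,y^T\sB y\le|y|^2$ for all $y\in V+iV$.
Replacing $y$ by $e^{i\theta}y$ gives $|y^T\sB y|\le|y|^2$. As $\sB$ is
symmetric, polarization shows that its operator norm is at most $1$. Its
eigenvalues $\lambda_j$ therefore lie in the closed unit disc. By
\eqref{eq:hom}, $\Delta(e^{i\theta}z)=\prod_j(1+e^{-2i\theta}\lambda_j)$, and
Jensen's formula gives $\langle\log|\Delta|\rangle=0$.

By \eqref{eq:fibre}, every point of $\Sigma_x$ is a critical point of $\phi$
on $x+iS_x$, with Hessian determinant $(-\frac12)^q\Delta(z)$. The derivatives
of $\phi$ are bounded near $\Sigma$. So Taylor's formula for the gradient gives
a constant $c>0$ such that
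$$
 |z-z'|\ge c\,|\Delta(z)|\qquad\text{for distinct } z,z'\in\Sigma_x .
$$
Comparing volumes of disjoint caps, we obtain
$\sum_{\Sigma_x}|\Delta|^q\le C$ uniformly in $x$. Hence $\CS(\rho;\cdot)$ is
bounded, and the terms with $|\Delta|<\delta\le1$ contribute $O(\delta)$. The
remaining points are $c\delta$-separated and bounded in number. If $x_k\to x$,
then along a subsequence they converge to distinct points of $\Sigma_x$.
Letting $\delta\to0$ proves upper semicontinuity.
\end{proof}

We need a stationary phase bound with the sharp constant that tolerates
degenerate critical points. It is a variant, for complex phases, of the damping
principle of \cite{SS}.

\begin{lem}\label{lem:phase}
Let $U\subset\RR^q$ be an open ball, let $K\subset U$ be compact, and let
$n_k\to\infty$. Let $\psi_k\to\psi_\infty$ and $\beta_k\to\beta_\infty$ in
$C^\infty(\overline U)$ be complex-valued, and put $J_k=|\det\psi_k''|$. Assume
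that $\Re\psi_k\le0$, that $\beta_k$ is supported in $K$, and that
$|\beta_k|\le C(J_k+|\psi_k'|)^M$. Then
$$
 \limsup_{k\to\infty}\Big(\frac{n_k}{2\pi}\Big)^{q/2}
 \Big|\int_Ue^{n_k\psi_k}\beta_k\,dv\Big|
 \le\sum_v|\beta_\infty(v)|\,J_\infty(v)^{-1/2},
$$
where the sum is over the points $v\in K$ with $\Re\psi_\infty(v)=0$,
$\psi_\infty'(v)=0$ and $J_\infty(v)\ne0$.
\end{lem}

The proof is postponed to the end of the section. Call a polynomial
$A(z,w)$ \emph{admissible} if it has the form
$1+\sum_{|\mu|<|\nu|}c_{\mu\nu}z^\mu w^\nu$. On $\Sigma$ we write $A(z)$ for
$A(z,\bar z)$.

\begin{prop}\label{prop:est}
For every admissible $A$,
$$
 \limsup_{k\to\infty}W(H_k;S^{d-1})\le\sup_{x\in S^{d-1}}\CS(|A|;x).
$$
\end{prop}

\begin{proof}
Define
$$
 b_k(z)=A(z,\zeta_k(z))\,\Delta_k(z,\zeta_k(z))^M,\qquad F_k=H_kb_k.
$$
By \eqref{eq:hom}, $b_k-1$ is a finite sum of homogeneous rational functions of
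negative degree. For a fixed integer $L$, their products with $h^L$ are
polynomials with degrees and coefficients bounded in $k$. So for large $k$,
$F_k$ is a polynomial with $\deg(F_k-H_k)<n_k$. Let $\mu_k=\max_\CN|H_k|$, and
let $x_k$ maximize $|RF_k|$. By Proposition \ref{prop:R} and \eqref{eq:cn},
\begin{equation}\label{eq:W}
 W(H_k;S^{d-1})\le(1+o(1))\,(n_k/4\pi)^{q/2}\,|RF_k(x_k)|/\mu_k.
\end{equation}
Pass to a subsequence that realizes the upper limit and along which
$x_k\to x$. Choose rotations $O_k\to\Id$ with $O_kx=x_k$. Then
$RF_k(x_k)=\int_{S_x}F_k(O_k(x+i\xi))\,d\xi$.

Both $|H_k|^{1/n_k}$ and $|H_k/h^L|^{1/n_k}$ tend to $\omega$ uniformly on
$\CN$. Hence the integrand divided by $\mu_k$ is exponentially small where
$\omega(x+i\xi)\le\frac12\max\omega$. Choose finitely many smooth functions
$\chi\ge0$ on $S_x$ whose sum is at most $1$ and equals $1$ where
$\omega\ge\frac12\max\omega$. Choose each of them with support in a coordinate
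ball on whose closure $\omega>0$. In such a ball, let $\jmath$ be the density
of $d\xi$ and put, with $z=O_k(x+i\xi)$,
$$
 \psi_k=\phi_k(z)-n_k^{-1}\log\mu_k,\qquad \beta_k=\chi\,\jmath\,b_k(z).
$$
With a consistent choice of logarithms these functions converge in $C^\infty$.
Also $e^{n_k\psi_k}=H_k(z)/\mu_k$, so $\Re\psi_k\le0$. By \eqref{eq:fibre} and
the chain rule, $|\psi_k'|$ is comparable to $|\sP g_k|$, and
$$
 \det\psi_k''=(-\tfrac12)^q\jmath^2\Delta_k(z)+O(|\psi_k'|).
$$
By \eqref{eq:zeta}, $\Delta_k(z,\zeta_k(z))=\Delta_k(z)+O(|\psi_k'|)$. Thus the
hypotheses of Lemma \ref{lem:phase} hold.

The points in the sum of that lemma belong to $\Sigma_x$. There
$\zeta(z)=\bar z$, so such a point contributes
$2^{q/2}\chi\,|A(z)|\,|\Delta(z)|^{M-1/2}$. Summing over $\chi$ and using
\eqref{eq:W} gives the upper bound $\CS(|A|;x)$.
\end{proof}

The next proposition is the outer function construction, carried out on all
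orbits at once.

\begin{prop}\label{prop:outer}
Let $f$ be real and continuous on $\Sigma$ with $\langle f\rangle\ge0$, and let
$\ve>0$. Then some admissible $A$ satisfies $|A|\le e^{f+\ve}$ on $\Sigma$.
\end{prop}

\begin{proof}
Choose a real-valued polynomial $p$ in $z,\bar z$ with $|p-f|\le\ve/3$ on
$\Sigma$. Let $p_-$ be the sum of its terms $z^\mu\bar z^\nu$ with
$|\mu|<|\nu|$. Then $p=\langle p\rangle+2\Re p_-$ and
$\langle p\rangle\ge-\ve/3$ on $\Sigma$. Hence $|e^{2p_-}|\le e^{f+2\ve/3}$.
Take for $A$ a sufficiently long partial sum of the exponential series of
$2p_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Boundedness follows from Propositions \ref{prop:Sigma} and \ref{prop:est} with
$A=1$. For the second assertion fix $\ve>0$; note that $N\ge1$. As
$\eta\downarrow0$, the continuous functions $\langle\log(|\Delta|+\eta)\rangle$
decrease to $0$ on $\Sigma$. By Dini's theorem we can fix $\eta>0$ with
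$$
 (M-\tfrac12)\,\langle\log(|\Delta|+\eta)\rangle\le\ve\quad\text{on }\Sigma.
$$
Write $X$ as the union of an increasing sequence of compact sets $X_j$. As
$m\to\infty$, the functions $\max\{0,1-m\operatorname{dist}(\cdot,X_j)\}$
decrease to the indicator function of $X_j$. Their orbit means decrease to $0$,
again uniformly by Dini's theorem. So there are continuous functions
$t_j\ge0$ with $t_j=1$ on $X_j$ and $\langle t_j\rangle\le2^{-j}\ve$. Put
$$
 f_l=2\ve-(M-\tfrac12)\log(|\Delta|+\eta)-\sum_{j=1}^lt_j.
$$
Then $\langle f_l\rangle\ge0$.

Each term of the convergent series $\CS(e^{f_l};x)$ is at most $e^{2\ve}$ and
is nonincreasing in $l$. The terms with $z\in X$ tend to zero. Hence
$\lim_l\CS(e^{f_l};x)\le e^{2\ve}N$ for every $x$. By upper semicontinuity the
sets $\{x:\CS(e^{f_l};x)<e^{3\ve}N\}$ are open. They increase and cover the
sphere, so one of them is the whole sphere. For this $l$, Proposition
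\ref{prop:outer} gives an admissible $A$ with $\CS(|A|;x)\le e^{4\ve}N$ for all
$x$. Apply Proposition \ref{prop:est} and let $\ve\to0$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma \ref{lem:phase}]
Pass to a subsequence that realizes the upper limit. We drop the index $k$ and
take $n$ large; all constants are independent of $k$. Put
$$
 \sigma=\frac1{20q},\qquad\epsilon=\frac{\sigma}{4q},\qquad
 \tau=n^{-1/2+\epsilon},\qquad\ell=n^{-1/2+\sigma},
$$
so that $M\epsilon=q$. The least singular value of $\psi''(v)$ is at least a
constant times $J(v)$. So there is $c>0$ such that, for $v\in K$ and
$|y|\le cJ(v)$, we have $v+y\in U$ and
\begin{equation}\label{eq:sep}
 |\psi'(v+y)-\psi'(v)|\ge cJ(v)|y|.
\end{equation}
Let
$$
 G=\{v\in K:|\psi'(v)|\le\tau,\ J(v)\ge n^{-\epsilon},\
      \Re\psi(v)\ge-n^{-1/2}\},\qquad \ell_0=2c^{-1}\tau n^{\epsilon}.
$$
Choose a maximal family $v_1,\ldots,v_m\in G$ with mutual distances greater
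than $\ell_0$. By \eqref{eq:sep}, $|v_i-v_j|>cJ(v_i)$ for $i\ne j$. The balls
of radius $cJ(v_i)/2$ about the $v_i$ are therefore disjoint, and
\begin{equation}\label{eq:pack}
 \sum_iJ(v_i)^q\le C,\qquad m\le Cn^{q\epsilon}.
\end{equation}
Put $\gamma_i(v)=\exp(-|v-v_i|^2/\ell^2)$.

\smallskip\noindent
\emph{Step 1: localization.} Let $\beta^*=\beta(1-\sum_i\gamma_i)$. We claim
that $\int e^{n\psi}\beta^*=o(n^{-q/2})$. Let $\kappa=\kappa_0(\psi'/\tau)$,
where $0\le\kappa_0\le1$ is smooth, is supported in the unit ball of $\CC^q$,
and equals $1$ on the ball of radius $1/2$.

The function $(1-\kappa)\beta^*$ is supported where $|\psi'|\ge\tau/2$, and its
derivatives of order $j$ are $O(n^{q\epsilon}\tau^{-j})$. Integrate by parts
using
$e^{n\psi}=(n|\psi'|^2)^{-1}\,\overline{\psi'}\cdot\nabla e^{n\psi}$. Each
integration gains a factor $(n\tau^2)^{-1}=n^{-2\epsilon}$, so this part is
smaller than any power of $n^{-1}$.

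On the support of $\kappa\beta^*$ and outside $G$, either $J<n^{-\epsilon}$, in
which case $|\beta|\le Cn^{-q}$, or $|e^{n\psi}|\le e^{-\sqrt n}$. This part is
$O(n^{q\epsilon-q})$.

Finally, each point of $G$ is within $\ell_0$ of one $v_i$ and at distance at
least $cn^{-\epsilon}/2$ from the others. So $|\beta^*|\le C(\ell_0/\ell)^2$ on
$G$, and $G$ has volume at most $Cm\ell_0^q$. This part is
$O(n^{-q/2+(3q+4)\epsilon-2\sigma})$. Since $(3q+4)\epsilon\le7\sigma/4$, the
claim follows.

\smallskip\noindent
\emph{Step 2: the Gaussian integrals.} Fix $i$, and let $Q(y)$ be the second
order Taylor polynomial of $\psi(v_i+y)$. We first show that
\begin{equation}\label{eq:Q}
 \Re Q(y)\le Cn^{-1/6}|y|^2,\qquad y\in\RR^q.
\end{equation}
For $|y|\le n^{-1/6}$ this follows from $\Re Q(y)\le C|y|^3$, which holds
because $\Re\psi\le0$. On the sphere $|y|=n^{-1/6}$, the constant and linear
terms of $\Re Q$ are $O(n^{-1/2})$, since $v_i\in G$ and $\tau\le n^{-1/3}$. So
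the quadratic term obeys \eqref{eq:Q} on this sphere, and hence everywhere. For
$|y|\ge n^{-1/6}$ the constant term is nonpositive and the linear term is at
most $\tau|y|\le n^{-1/6}|y|^2$. This proves \eqref{eq:Q}.

Put $Q^*(y)=Q(y)-n^{-2\sigma}|y|^2$, so that $e^{nQ^*}=e^{nQ}\gamma_i$. As
$2\sigma<1/6$, we have $\Re Q^*(y)\le-\frac12n^{-2\sigma}|y|^2$. In particular
the Hessian $Y=\psi''(v_i)-2n^{-2\sigma}\Id$ of $Q^*$ has negative definite
real part, and $|e^{nQ^*}|\le e^{-|y|^2/(2\ell^2)}$.

For $|y|\le\ell\log n$ we have $n|y|^3\to0$ and $|e^{n\psi}|\le1$, so
$e^{n\psi}\beta=e^{nQ}\beta(v_i)+O(n\ell^3\log^3n)$. The region
$|y|>\ell\log n$ contributes less than any power of $n^{-1}$ to both integrals
below. Thus
$$
 \int_Ue^{n\psi}\beta\gamma_i\,dv=\beta(v_i)\int_{\RR^q}e^{nQ^*}dy
 +O(n\ell^{q+3}\log^{q+3}n).
$$
The sum of these errors over $i$ is $o(n^{-q/2})$, because
$q\epsilon+(q+3)\sigma<1/2$.

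Let $y_0=y_1+iy_2$ be the complex critical point of $Q^*$. Then
$$
 \Re Q^*(y_0)=\Re Q^*(y_1)+\tfrac12y_2^T(\Re Y)y_2\le0,
$$
and so
$$
 \Big|\int_{\RR^q}e^{nQ^*}dy\Big|
 =(2\pi/n)^{q/2}|\det Y|^{-1/2}e^{n\Re Q^*(y_0)}
 \le(2\pi/n)^{q/2}|\det Y|^{-1/2}.
$$
Since $J(v_i)\ge n^{-\epsilon}$ and $\epsilon<2\sigma$, we have
$|\det Y|=(1+o(1))J(v_i)$ uniformly in $i$. Together with Step 1 this gives
$$
 (n/2\pi)^{q/2}\Big|\int_Ue^{n\psi}\beta\,dv\Big|
 \le(1+o(1))\sum_i|\beta(v_i)|J(v_i)^{-1/2}+o(1).
$$

\smallskip\noindent
\emph{Step 3: passage to the limit.} Fix $0<\delta<1$. Since
$|\psi'(v_i)|\le\tau\le J(v_i)$, we have $|\beta(v_i)|\le CJ(v_i)^M$. By
\eqref{eq:pack}, the terms with $J(v_i)<\delta$ add up to at most $C\delta$.
The other points $v_i$ are $c\delta$-separated. Along a subsequence they
converge to distinct points of $K$ at which $\Re\psi_\infty=0$,
$\psi_\infty'=0$ and $J_\infty\ge\delta$. Letting $\delta\to0$ completes the
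proof.
\end{proof}

\section{Least deviation from zero for powers of a form}

We first apply Theorem \ref{thm:upper} to the powers of a single form. In this
section $\Omega$ is $S^{d-1}$ with $d\ge3$, or $B^d$ or $T^d$ with $d\ge2$. The
extremal circles for $B^d$ and $T^d$ are those of the corresponding problem on
$S^d$ given by \eqref{eq:red}.

\begin{thm}\label{thm:powers}
Let $h$ be a form of degree $m$ in $d$ variables with $\Lambda(h;\Omega)>0$.
There is a constant $C$, independent of $k$, such that
$$
 2\Lambda(h;\Omega)^k\le E(h^k;\Omega)\le C\Lambda(h;\Omega)^k,\qquad k\ge1.
$$
Furthermore, $E(h^k;\Omega)\sim2\Lambda(h;\Omega)^k$ as $k\to\infty$ in each of
the following cases:
\begin{enumerate}
\item[(a)] if $h$ has only finitely many extremal circles;
\item[(b)] for every $h$, if $\Omega$ is $S^2$, $B^2$ or $T^2$;
\item[(c)] for Lebesgue almost every $h$ of degree $m$, if $m\ge3$.
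\end{enumerate}
\end{thm}

\begin{proof}
The two-sided bound follows from Proposition \ref{prop:lower}, Theorem
\ref{thm:upper} and \eqref{eq:red}.

(a) Let $X$ consist of the points $z\in\Sigma$ for which $\Re z$ lies on two
different extremal circles. This set is finite. Each $\Sigma_x\setminus X$ is
empty or is a pair $\{z,\bar z\}$, so Theorem \ref{thm:upper} applies with
$N=2$.

(b) By \eqref{eq:red} it suffices to treat $S^2$, and by (a) we may assume that
there are infinitely many extremal circles. The orbits in $\CN_3$ are
parametrized by
$$
 z(w)=\frac{(1-w^2,\ i(1+w^2),\ 2w)}{1+|w|^2},\qquad w\in\CC,
$$
together with $(-1,i,0)$ for $w=\infty$. After a rotation,
$h(-1,i,0)\ne0$. Then $p(w)=h(1-w^2,i(1+w^2),2w)$ has degree $2m$, and
$|h(z(w))|=|p(w)|(1+|w|^2)^{-m}$. Put $u=p'/(2mp)$. At each finite maximum
point, $u(w)=\bar w/(1+|w|^2)$, that is,
$$
 \bar w=\Phi(w),\qquad\Phi=\frac u{1-wu}.
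$$
Let $\Phi^*(w)=\overline{\Phi(\bar w)}$. The equation $\Phi^*(\Phi(w))=w$ has
infinitely many solutions, so it holds identically, and $\Phi$ has degree one.
Hence $u=\Phi/(1+w\Phi)$ has at most two poles, and $p$ has at most two
distinct zeros.

Complex conjugation acts on the orbits by $w\mapsto-1/\bar w$. It has no fixed
point and, as $h$ is real, it preserves the zeros and their multiplicities. So
$h$ vanishes on exactly two orbits, those of some $z_0$ and $\bar z_0$, each
with multiplicity $m$. The same is true of $(e\cdot z)^m$, where $e$ is a real
unit vector orthogonal to $\Re z_0$ and $\Im z_0$. Therefore
$h-c(e\cdot x)^m$ is divisible by $x\cdot x$ for some real $c$. Then
$\Lambda(h;S^2)=2^{-m}|c|$, and the Chebyshev polynomial $T_{mk}(e\cdot x)$
shows that $W(h^k;S^2)=2$ for all $k$.

(c) For the sphere, the ball and the simplex, let $\pi(z)$ be, respectively,
$$
 z/2,\qquad(z_1,\ldots,z_d)/2,\qquad(z_1^2,\ldots,z_d^2)/4,
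$$
where $z\in\CN_d$ in the first case and $z\in\CN_{d+1}$ in the others. The
image $Y$ of $\pi$ is compact and invariant under $y\mapsto e^{i\theta}y$. So
$\Lambda(h;\Omega)=\max_{y\in Y}\Re h(y)$. This is a convex function of $h$,
and hence it is differentiable almost everywhere.

Let $h$ be a point of differentiability with $\Lambda(h;\Omega)>0$, and let
$y,y'$ be two maximum points. The linear functionals $f\mapsto\Re f(y)$ and
$f\mapsto\Re f(y')$ are both subgradients at $h$. They are therefore equal, and
they are nonzero. The powers $(t\cdot x)^m$, $t\in\RR^d$, span the forms of
degree $m$, so
$$
 (t\cdot y)^m+(t\cdot\bar y)^m=(t\cdot y')^m+(t\cdot\bar y')^m
$$
is an identity between nonzero polynomials in $t$. For $m\ge3$, the $m$-th
powers of at most four pairwise nonproportional linear forms are linearly
independent. Hence $y'$ is proportional to $y$ or to $\bar y$. Only finitely
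many orbits are mapped by $\pi$ into these two complex lines, so (a) applies.
\end{proof}

\section{Least deviation from zero for monomials}

When $d\ge4$, a monomial may have a continuum of extremal circles. We begin by
finding them. Throughout, $d\ge2$ and $s_j=s_j(a)$ is given by \eqref{eq:s}.

\begin{prop}\label{prop:max}
Let $a\in(0,\infty)^d$ and $D\ge d$. The maximum of
$\prod_{j\le d}|z_j|^{a_j}$ on $\CN_D$ is attained exactly on the set
$$
 \{z\in\CN_D:\ |z_j|^2=s_j\text{ for }j\le d,\ \ z_j=0\text{ for }j>d\}.
$$
In particular, $\Lambda(x^\alpha;S^{d-1})=\Lambda(x^\alpha;B^d)=\Lambda_\alpha$.
\end{prop}

\begin{proof}
By the polygon condition, the numbers $t_j=|z_j|^2$ range over the set
$\{0\le t_j\le1,\ \sum t_j=2\}$, which contains $(s_1,\ldots,s_d,0,\ldots,0)$.
We have
$$
 \sum_{j\le d}a_j\log\frac{t_j}{s_j}\le\sum_{j\le d}\frac{a_j}{s_j}(t_j-s_j),
$$
with equality only if $t_j=s_j$ for all $j\le d$. If $2a_1\le|a|$, the right
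side is $\frac{|a|}2(\sum_{j\le d}t_j-2)\le0$. Otherwise, with
$b=|a|-a_1<a_1$, it is $b(\sum_{j\le d}t_j-2)+(a_1-b)(t_1-1)\le0$.
\end{proof}

We can now state the two results on monomials. By Proposition \ref{prop:red}
and the identities $\Lambda_{2\alpha}=\Lambda_\alpha^2$ and
$r(2\alpha)=r(\alpha)$, it is enough to prove them on the ball and the sphere.

\begin{thm}\label{thm:main}
Let $\alpha$ run through a sequence in $\NN^d$ with $n=|\alpha|\to\infty$ and
$\alpha/n\to a\in(0,\infty)^d$. Assume that $r(\alpha)=r(a)$ for large $n$, or
that $\alpha-na=o(\sqrt n)$. Then
\begin{align*}
 E(x^\alpha;B^d)&\sim E(x^\alpha;S^{d-1})\sim2^{r(a)}\Lambda_\alpha,\\
 E(x^\alpha;T^d)&\sim E(f_\alpha;T^{d-1})\sim2^{r(a)}\Lambda_\alpha^2.
\end{align*}
\end{thm}

The hypothesis holds along rays, which gives \eqref{eq:main}. It is automatic
when $d\le3$, since then $r=1$. It is also automatic when $a$ lies on none of
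the finitely many hyperplanes $2a_j=\sum_{i\in I}a_i$, $j\in I$, since $r$ is
then constant near $a$.

\begin{thm}\label{thm:uniform}
For every $\alpha\in\NN^d$,
$$
 2^{r(\alpha)}\Lambda_\alpha\le E(x^\alpha;S^{d-1})\le E(x^\alpha;B^d)
 \le2\cdot4^d\Lambda_\alpha.
$$
The same bounds hold for $E(f_\alpha;T^{d-1})$ and $E(x^\alpha;T^d)$ with
$\Lambda_\alpha^2$ in place of $\Lambda_\alpha$.
\end{thm}

We prove the lower bounds first, and then the two upper bounds.

\begin{prop}\label{prop:monlower}
We have $E(x^\alpha;S^{d-1})\ge2^{r(\alpha)}\Lambda_\alpha$ for all
$\alpha\in\NN^d$. Under the hypotheses of Theorem \ref{thm:main},
$\liminf W(x^\alpha;S^{d-1})\ge2^{r(a)}$.
\end{prop}

\begin{proof}
For $r=1$ both assertions follow from Proposition \ref{prop:lower}. Let
$a\in(0,\infty)^d$ have $|a|=1$ and $r(a)\ge2$, and take a partition into
$r(a)$ balanced blocks. There is $z\in\CN_d$ with $|z_j|^2=2a_j$ whose squares
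add up to zero on each block. By Proposition \ref{prop:lower}, with
$n=|\alpha|$,
$$
 E(x^\alpha;S^{d-1})\ge2^{r(a)-n}\prod_j(2a_j)^{\alpha_j/2}.
$$
A union of disjoint balanced sets is balanced, so the choice $a=\alpha/n$ gives
the first assertion. It also gives the second when $r(\alpha)=r(a)$.

Suppose now that $\alpha-na=o(\sqrt n)$. The inequality of the means gives
$\Lambda_\alpha\le2^{-n}\prod(2\alpha_j/n)^{\alpha_j/2}$, and
$$
 \sum_j\alpha_j\log\frac{\alpha_j}{na_j}
 \le\sum_j\frac{(\alpha_j-na_j)^2}{na_j}\to0.
$$
The second assertion follows in this case too.
\end{proof}

\begin{prop}\label{prop:count}
If $n=|\alpha|\to\infty$ and $\alpha/n\to a\in(0,\infty)^d$, then
$\limsup W(x^\alpha;B^d)\le2^{r(a)}$.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:upper} on $S^d$ with $h_j=x_j$, $1\le j\le d$. By
Proposition \ref{prop:max}, we may identify $\Sigma$ with
$$
 \{z\in\CC^d:\ |z_j|^2=s_j,\ z_1^2+\cdots+z_d^2=0\}.
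$$
For $I\subset\{1,\ldots,d\}$ put $p_I(z)=\sum_{j\in I}z_j^2$. Let $X$ be the set
of $z\in\Sigma$ for which some $p_I(z)$ is nonzero and is either real or purely
imaginary. It is the union of the compact sets
$\{|p_I|\ge1/m,\ \Re p_I\,\Im p_I=0\}$. Since
$p_I(e^{i\theta}z)=e^{2i\theta}p_I(z)$, it meets each orbit in finitely many
points. Outside $X$, the vanishing of $\Re p_I$ or of $\Im p_I$ forces
$p_I=0$.

Fix $x$ and $z\in\Sigma_x\setminus X$. Partition $\{1,\ldots,d\}$ into minimal
nonempty sets $I_1,\ldots,I_l$ with $p_{I_i}(z)=0$. If $2a_1\le1$, then
$|z_j|^2=2a_j$, so each block is balanced. If $2a_1>1$, then
$|z_1|^2=\sum_{j\ge2}|z_j|^2$, so the block containing $1$ is the whole set. In
both cases $l\le r(a)$.

Let $z'$ be another point of $\Sigma_x\setminus X$. Its coordinates have the
same real parts and moduli as those of $z$, so $z_j'\in\{z_j,\bar z_j\}$. Let
$I$ be one of the blocks, and let $I'=\{j\in I:z_j'\ne z_j\}$. We have
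$\Re p_I(z')=\Re p_I(z)=0$. Since $z'\notin X$, this gives $p_I(z')=0$. Hence
$$
 0=p_I(z)-p_I(z')=2i\Im p_{I'}(z).
$$
Since $z\notin X$, this gives $p_{I'}(z)=0$. By minimality, $I'$ is empty or
equals $I$. So $z'$ is obtained from $z$ by conjugating whole blocks, and
$\Sigma_x\setminus X$ has at most $2^l\le2^{r(a)}$ points.
\end{proof}

Propositions \ref{prop:monlower} and \ref{prop:count}, together with
$E(x^\alpha;S^{d-1})\le E(x^\alpha;B^d)$, prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Only the upper bound remains. We first find, for each $m\ge1$, a monic
polynomial $p_m$ of degree $m$ with
\begin{equation}\label{eq:herm}
 |p_m(t)|\,e^{-t^2/2}\le4\,\big(m/(2e)\big)^{m/2},\qquad t\in\RR.
\end{equation}
We use Sonin's classical argument (see \cite[Chapter 7]{Sz}). Let $u$ be
$e^{-t^2/2}$ times the monic Hermite polynomial of degree $m-1$ for the weight
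$e^{-t^2}$. Then $u''+(2m-1-t^2)u=0$, and $-u'=p_me^{-t^2/2}$ defines a monic
$p_m$ of degree $m$. The function $Q=u'^2+(2m-1-t^2)u^2$ has derivative
$-2tu^2$, so $Q\le Q(0)$. At a maximum of $|u'|$ we have $u''=0$, and hence
$u'^2=Q\le Q(0)$.

Let $\kappa_l=(2l)!/(4^l\,l!)$. The values of the Hermite polynomials at $0$
give $Q(0)^{1/2}=2\kappa_l$ for $m=2l$, and $Q(0)^{1/2}=\sqrt{4l+1}\,\kappa_l$
for $m=2l+1$. By Stirling's formula, $\kappa_l\le\sqrt2\,(l/e)^l$ for $l\ge1$.
So the ratio of $Q(0)^{1/2}$ to $(m/(2e))^{m/2}$ is at most $2\sqrt2$ for even
$m$, and at most $2\sqrt{2e}\,(1+\frac1{2l})^{-l}\le\frac43\sqrt{2e}$ for odd
$m\ge3$. It equals $\sqrt{2e}$ for $m=1$. This proves \eqref{eq:herm}.

Let $n=|\alpha|$, let $\alpha_1$ be the largest exponent, and suppose first
that $2\alpha_1\le n$. The polynomial
$P_\alpha(x)=n^{-n/2}\prod_jp_{\alpha_j}(\sqrt n\,x_j)$ differs from $x^\alpha$
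by terms of lower degree. On $B^d$,
$$
 |P_\alpha(x)|\le4^dn^{-n/2}e^{n/2}\prod_j\Big(\frac{\alpha_j}{2e}\Big)^{\alpha_j/2}
 =4^d\Lambda_\alpha.
$$
If $l=2\alpha_1-n>0$, let $\beta=(\alpha_1-l,\alpha_2,\ldots,\alpha_d)$. The
first case applies to $\beta$, and $\Lambda_\alpha=2^{-l}\Lambda_\beta$. The
polynomial $2^{1-l}T_l(x_1)P_\beta(x)$ then gives the stated bound.
\end{proof}

\begin{rem}
For $(x_1x_2x_3)^k$ on $B^3$ we have $\Lambda_{(k,k,k)}=6^{-3k/2}$, which
accounts for the rapid decrease noted in \cite{X}. The least deviations for
$k=1,2,4$ are $3^{-3/2}$, $1/72$ and $1/15960.42\ldots$. (On the ball we use
the values recorded in \cite{D}, which agree with \eqref{eq:red} and with the
simplex values of \cite{X}.) The Widom factors are thus $2\sqrt2$, $3$ and
$2.923\ldots$, while Theorem \ref{thm:main} shows that their limit is $2$. The
lower bound of Theorem \ref{thm:uniform} is attained for all monomials in two
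variables and, by \cite{AY}, for $x_1\cdots x_d$ when $d$ is even.
\end{rem}

\begin{rem}
Some cases remain open. Theorem \ref{thm:main} does not give the constant when
some $\alpha_j/n$ tends to $0$, or when $\alpha/n$ approaches a discontinuity
of $r$ and neither of its two hypotheses holds. For these sequences Theorem
\ref{thm:uniform} still gives the order. We also do not know whether the
bounded sequence $W(h^k;\Omega)$ converges for every form $h$ when $\Omega$ has
dimension at least three.
\end{rem}

\end{document}
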